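\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.1cm,right=2.1cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of eigenfunction concentration]{A short proof of the concentration of eigenfunctions on singular Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dietze and Read found the scale and the limiting profile with which eigenfunctions gather at the boundary of a compact manifold whose metric has a supercritical singularity of Grushin type. We give a short, self-contained proof of their theorem. Once the eigenfunctions are replaced by their averages over boxes smaller than a wavelength, the result follows by rescaling and dominated convergence. The argument gives convergence in total variation and proves the Weyl law along the way.
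\end{abstract}

\maketitle

\section{Introduction}

When a Riemannian metric blows up fast enough at the boundary of a manifold, a thin boundary layer determines the distribution of the large eigenvalues. This phenomenon has been studied for degenerate elliptic operators \cite{VS} and, more recently, in singular geometry \cite{CPR,CDHT}.

\medskip

Throughout, $X$ is a smooth compact manifold of dimension $n+1$ with interior $X^\circ$ and a collar $[0,1)\times M$ of its boundary $\{0\}\times M$. It carries a Riemannian metric $g$, continuous on $X^\circ$, which close to the boundary has the form
\begin{equation}\label{eq:metric}
 g=dx^2+x^{-\beta}g_1(x).
\end{equation}
Here $\beta>0$, and the metrics $g_1(x)$ on $M$ are continuous in $x$ up to $x=0$. We put $G=g_1(0)$.

Let $\Delta_X\geq0$ be the Friedrichs extension of the Laplace--Beltrami operator, defined by closing its quadratic form on $C_c^\infty(X^\circ)$. Its spectrum is discrete. We write $\lambda_k$ for the eigenvalues and $\phi_k$ for an orthonormal basis of eigenfunctions in $L^2(X,dv_g)$, and we study
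\begin{equation*}
 N(\lambda)=\#\{k\colon\lambda_k\leq\lambda\},\qquad
 \rho_\lambda=\frac1{N(\lambda)}\sum_{\lambda_k\leq\lambda}|\phi_k|^2 .
\end{equation*}

\medskip

In the supercritical case $\beta>2/n$, Colin de Verdi\`ere, Dietze, de Hoop and Tr\'elat \cite{CDHT} proved that $N(\lambda)$ is asymptotic to a multiple of $\lambda^{d/2}$, where $d=n(1+\beta/2)$; see also the earlier work \cite{VS}. They further showed that $\rho_\lambda\,dv_g$ tends weakly to the normalised volume measure of $G$ on the boundary. Dietze and Read \cite{DR} then showed that the concentration takes place at distance of order $\lambda^{-1/2}$ from the boundary, and computed its profile. Later papers treat the critical case $\beta=2/n$ \cite{D1}, the speed of convergence to the boundary measure \cite{D2}, and the Weyl law for variable $\beta$ \cite{CDT}.

\medskip

The profile is built from the Friedrichs realisations in $L^2(0,\infty)$ of
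\begin{equation*}
 P_\mu=-\partial_x^2+\frac{C_\beta}{x^2}+\mu x^\beta,\qquad
 C_\beta=\frac{\beta n}4\Big(1+\frac{\beta n}4\Big),\qquad \mu>0 .
\end{equation*}
For $\eta\in\R^n\setminus\{0\}$, let $E_j(\eta)$ be the eigenvalues of $P_{|\eta|^2}$ and $\psi_j(\cdot\,;\eta)$ real normalised eigenfunctions. Set
\begin{equation}\label{eq:b}
 b(x)=\frac1{(2\pi)^n}\int_{\R^n}\sum_{E_j(\eta)\leq1}\psi_j(x;\eta)^2\dd\eta .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\beta>2/n$. Then $0<\|b\|_1<\infty$, and $N(\lambda)\sim\|b\|_1\,v_G(M)\,\lambda^{d/2}$ as $\lambda\to\infty$. With $B=b/\|b\|_1$, every bounded Borel function $V$ on $[0,\infty)\times M$ satisfies
\begin{equation}\label{eq:main}
 \lim_{\lambda\to\infty}\int_{[0,1)\times M}\rho_\lambda(x,y)V(\sqrt\lambda x,y)\dd v_g
 =\int_{[0,\infty)\times M}B(x)V(x,y)\dd x\,\frac{\dd v_G(y)}{v_G(M)},
\end{equation}
and the convergence is uniform over all $V$ with $|V|\leq1$.
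\end{theorem}

For continuous $V$, formula \eqref{eq:main} is \cite[Theorem 1]{DR}; the substitution $s=|\eta|^n$ turns our $B$ into the function defined there. The proof in \cite{DR}, which is the only earlier one we know of, finds the asymptotics of the Riesz means of $\Delta_X$ with an added potential and differentiates them in the coupling constant. It involves comparison with separable metrics, Dirichlet--Neumann bracketing in $x$ and on $M$, the Weyl law on $M$, Agmon estimates and perturbation theory. It also takes the two theorems of \cite{CDHT} just mentioned as input.

\medskip

We need none of these. We average each eigenfunction over boxes of size $\eps\lambda^{-1/2}$. By the Hardy and Poincar\'e inequalities, this changes $\rho_\lambda$ by $O(\eps)$ in $L^1$. The value of the averaged density at a point is given by the spectral measure of a \emph{single vector}. It is therefore bounded by Bessel's inequality, and it converges after rescaling because the metric does. Dominated convergence then finishes the proof.

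The tools are classical, and our contribution is this way of combining them. Obtaining spectral asymptotics from anisotropic dilations and a model operator is an idea of M\'etivier \cite{Met}; a heat kernel version for spaces modelled on the Grushin half-plane appears in \cite{DHPW}. The second estimate in Lemma~\ref{lem:average} is a pseudo-Poincar\'e inequality in the sense of \cite[Section 3.3]{SC}. Hardy-type bounds are also used to discard the layer nearest the boundary in \cite{CDT}. Our passage from resolvents to spectral projections is a scalar form of \cite[Theorem VIII.24]{RS}, and the operators $P_\mu$ are taken from \cite{CDHT,DR}.

\medskip

Section~\ref{sec:averages} contains two lemmas on the averages, from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. Section~\ref{sec:application} restates the result for gas giants.

\section{Asymptotics of local averages}\label{sec:averages}

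We write
\begin{equation*}
 h=\lambda^{-1/2},\qquad a=\beta n/2>1,\qquad\text{so that } d=n+a.
\end{equation*}
Constants $C$ depend only on $(X,g)$ and on the charts fixed below. The model space is
\begin{equation*}
 Y=(0,\infty)\times\R^n,\qquad \gamma_0=dx^2+x^{-\beta}|dy|^2,\qquad dv_{\gamma_0}=x^{-a}\dd x\dd y .
\end{equation*}

Fix $x_0\in(0,1/2)$ such that \eqref{eq:metric} holds for $x\leq2x_0$, and let $U=[0,x_0)\times M$. On $U$ we have $dv_g=x^{-a}J\dd x\dd v_G$, where $J$ is continuous and positive on $\overline U$ and $J(0,y)=1$. For $f\in C_c^\infty(X^\circ)$ and fixed $y$, an integration by parts, in which the boundary term at $x_0$ is nonpositive, gives
\begin{equation*}
 (a+1)\int_0^{x_0}|f|^2x^{-a-2}\dd x\leq2\int_0^{x_0}|f|\,|\partial_xf|\,x^{-a-1}\dd x .
\end{equation*}
Applying Cauchy--Schwarz and integrating over $M$, we obtain Hardy's inequality
\begin{equation}\label{eq:hardy}
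 \int_U\frac{|f|^2}{x^2}\dd v_g\leq C\int_X|\nabla f|^2\dd v_g .
\end{equation}
(With Rellich's theorem, this also shows that the spectrum is discrete.)

\medskip

To define the averages, we cut $X$ into finitely many disjoint Borel pieces, each with a fixed chart. The pieces of $U$ are sets $[0,x_0)\times M_i$, where $M_i$ is relatively compact in a chart $y$ of $M$. The pieces of $X\setminus U$ are relatively compact in charts $(x,y)$ of $X^\circ$, which we choose to take values in $(1,\infty)\times\R^n$. In both cases, by compactness,
\begin{equation}\label{eq:compare}
 C^{-1}\gamma_0\leq g\leq C\gamma_0
\end{equation}
at all interior points of a neighbourhood of the closure of the piece. For small $r>0$ and a point $(x,y)$ of a piece, the box
\begin{equation*}
 Q_r(x,y)=[x,x+r]\times\big(y+[0,rx^{\beta/2}]^n\big)
\end{equation*}
lies in that neighbourhood. We let $A_rf(x,y)$ be the Lebesgue mean of $f$ over $Q_r(x,y)$ if $x>r$, and we put $A_rf(x,y)=0$ if $x\leq r$.

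\begin{lemma}\label{lem:average}
For all sufficiently small $r>0$ and all $f$ in the form domain of $\Delta_X$,
\begin{equation*}
 \sup_X\sum_{k=1}^\infty|A_r\phi_k|^2\leq Cr^{-n-1}
 \qquad\text{and}\qquad
 \|f-A_rf\|_{L^2(X)}\leq Cr\|\nabla f\|_{L^2(X)} .
\end{equation*}
\end{lemma}

\begin{proof}
Let $q=(x,y)$ with $x>r$. The box $Q_r(q)$ has Lebesgue measure $r^{n+1}x^a$, and on it the density of $dv_g$ is comparable to the constant $x^{-a}$. By Cauchy--Schwarz, the functional $f\mapsto A_rf(q)$ on $L^2(X)$ has squared norm at most $Cr^{-n-1}$. The first estimate is now Bessel's inequality.

For the second we may assume, by density and Fatou's lemma, that $f\in C_c^\infty(X^\circ)$. The region $x\leq r$ is covered by \eqref{eq:hardy}. For $x>r$ and $\xi=(\xi_0,\xi')\in[0,r]^{1+n}$, put
\begin{equation*}
 T_\xi(x,y)=(x+\xi_0,\;y+x^{\beta/2}\xi'),
\end{equation*}
so that $A_rf(q)$ is the mean of $f(T_\xi q)$ over $\xi$. By \eqref{eq:compare}, the path $t\mapsto T_{t\xi}q$ has speed at most $Cr$. Hence
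\begin{equation*}
 |f(q)-f(T_\xi q)|^2\leq Cr^2\int_0^1|\nabla f|^2(T_{t\xi}q)\dd t .
\end{equation*}
Each $T_{t\xi}$ is injective, has Jacobian $1$, and changes $x^{-a}$ by a factor of at most $2^a$. The integral of the right side over the part $x>r$ of a piece is therefore at most $Cr^2\|\nabla f\|_{L^2(X)}^2$. Average over $\xi$ and sum over the pieces.
\end{proof}

For $0<\eps\leq1$ and large $\lambda$, we define the averaged density
\begin{equation*}
 e_{\lambda,\eps}=\sum_{\lambda_k\leq\lambda}|A_{\eps h}\phi_k|^2 .
\end{equation*}
The next lemma gives its pointwise limit in the collar. No uniformity is claimed or needed.

\begin{lemma}\label{lem:limit}
For every $(\bar x,\bar y)\in(0,\infty)\times M$ the limit
\begin{equation*}
 b_\eps(\bar x,\bar y)=\lim_{\lambda\to\infty}h^{n+1}\bar x^{-a}\,e_{\lambda,\eps}(h\bar x,\bar y)
\end{equation*}
exists, and $b_\eps(\bar x,\bar y)\to b(\bar x)$ as $\eps\to0$.
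\end{lemma}

\begin{proof}
If $\bar x\leq\eps$ the limit is zero, so let $\eps<\bar x$.

\medskip

\emph{Step 1: rescaling.} In the chart of the piece $M_i$ containing $\bar y$, choose a matrix $L$ with $L^TG(\bar y)L=I$, and put
\begin{equation*}
 \Phi_h(x,y)=(hx,\;\bar y+h^{1+\beta/2}Ly).
\end{equation*}
For small $h$, we use $\Phi_h$ to identify any given compact subset of $Y$ with a subset of $U$. In these coordinates the metric $\gamma_h=h^{-2}g$ of $X$ reads
\begin{equation*}
 \gamma_h=dx^2+x^{-\beta}L^T(g_1\circ\Phi_h)L,
\end{equation*}
so $\gamma_h\to\gamma_0$ uniformly on compact subsets of $Y$. The box $Q_{\eps h}(h\bar x,\bar y)$ becomes
\begin{equation*}
 Q=[\bar x,\bar x+\eps]\times L^{-1}[0,\eps\bar x^{\beta/2}]^n,
\end{equation*}
which does not depend on $h$.

Let $\|\cdot\|_h$ be the $L^2$ norm and $H_h$ the Friedrichs Laplacian of $(X,\gamma_h)$ if $h>0$, and of $(Y,\gamma_0)$ if $h=0$. The Lebesgue mean $m(f)$ of $f$ over $Q$ is the scalar product of $f$ with $w_h=|Q|^{-1}(\det\gamma_h)^{-1/2}1_Q$. Let $\nu_h$ be the spectral measure of $w_h$ for $H_h$. Its mass $\|w_h\|_h^2$ stays bounded as $h\to0$. For $h>0$ the operator $H_h$ has eigenvalues $h^2\lambda_k$ and normalised eigenfunctions $h^{(n+1)/2}\phi_k$, and so
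\begin{equation}\label{eq:nu}
 \nu_h([0,1])=h^{n+1}e_{\lambda,\eps}(h\bar x,\bar y).
\end{equation}

\medskip

\emph{Step 2: $\nu_h\to\nu_0$ vaguely.} Fix $t>0$ and put $\mathcal E_h(f)=\|\nabla f\|_h^2+t\|f\|_h^2$. Then
\begin{equation*}
 S_h:=\int\frac{\dd\nu_h(E)}{E+t}=\langle w_h,(H_h+t)^{-1}w_h\rangle_h=\sup_{f\neq0}\frac{|m(f)|^2}{\mathcal E_h(f)},
\end{equation*}
where $f$ runs through $C_c^\infty(X^\circ)$ if $h>0$ and through $C_c^\infty(Y)$ if $h=0$. Testing with a fixed $f\in C_c^\infty(Y)$ shows that $\liminf S_h\geq S_0$.

For the converse, note that for every compact $K\subset Y$ and every $\delta>0$ there is $\chi\in C_c^\infty(Y)$ with
\begin{equation}\label{eq:cutoff}
 0\leq\chi\leq1,\qquad\chi=1\text{ on }K,\qquad|\nabla\chi|_{\gamma_0}\leq\delta/x .
\end{equation}
Indeed, let $\theta\in C_c^\infty(\R;[0,1])$ equal $1$ near $0$, and take $\chi=\theta(R^{-1}\log x)\,\theta(|y|/R')$, choosing first $R$ and then $R'$ large. We use this with $K=Q$. Since \eqref{eq:hardy} is invariant under our rescaling, for small $h$ and all $f\in C_c^\infty(X^\circ)$ we have
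\begin{equation*}
 \|\nabla(\chi f)\|_h\leq\|\nabla f\|_h+2\delta\|1_{\operatorname{supp}\chi}\,f/x\|_h\leq(1+C\delta)\|\nabla f\|_h .
\end{equation*}
As $\gamma_h\to\gamma_0$ uniformly on the support of $\chi$, it follows that
\begin{equation*}
 |m(f)|^2=|m(\chi f)|^2\leq S_0\,\mathcal E_0(\chi f)\leq(1+o(1))(1+C\delta)^2S_0\,\mathcal E_h(f),
\end{equation*}
with $o(1)$ independent of $f$. Letting $h\to0$ and then $\delta\to0$, we conclude that $S_h\to S_0$.

The closed linear span of the functions $E\mapsto(E+t)^{-1}$, $t>0$, in $C_0([0,\infty))$ is an algebra, by partial fractions. By Stone--Weierstrass it is the whole space. Since the masses are bounded, $\nu_h\to\nu_0$ vaguely.

\medskip

\emph{Step 3: the measure $\nu_0$.} The map $f\mapsto\tilde f=x^{-a/2}f$ is unitary from $L^2(Y,dv_{\gamma_0})$ to $L^2(Y,dx\,dy)$. For $f\in C_c^\infty(Y)$, integration by parts gives
\begin{equation*}
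 \|\nabla f\|_0^2=\int_Y\Big(|\partial_x\tilde f|^2+\frac{C_\beta}{x^2}|\tilde f|^2+x^\beta|\nabla_y\tilde f|^2\Big)\dd x\dd y .
\end{equation*}
After a Fourier transform in $y$, the right side is the form of $\int^\oplus P_{|\eta|^2}\dd\eta$. The space $C_c^\infty(Y)$ is a core for that form, as one sees by multiplying with the functions \eqref{eq:cutoff} and mollifying. Thus $H_0$ is unitarily equivalent to this direct integral, and for Borel sets $I$,
\begin{equation}\label{eq:nu0}
 \nu_0(I)=\frac1{(2\pi)^n}\int_{\R^n}\sum_{E_j(\eta)\in I}\big|m\big(x^{a/2}\psi_j(x;\eta)e^{i\eta\cdot y}\big)\big|^2\dd\eta .
\end{equation}
A dilation in $x$ shows that $E_j(\eta)=c_j|\eta|^{4/(2+\beta)}$, where $0<c_j\to\infty$ are the eigenvalues of $P_1$. So $E_j(\eta)=1$ only on a sphere, and $\nu_0(\{1\})=0$. By \eqref{eq:nu} and Step 2, the limit $b_\eps(\bar x,\bar y)$ exists and equals $\bar x^{-a}\nu_0([0,1])$.

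It remains to let $\eps\to0$ in \eqref{eq:nu0} with $I=[0,1]$. The sum is finite for each $\eta\neq0$ and empty for large $|\eta|$. Moreover,
\begin{equation*}
 \sigma:=\sum_{E_j(\eta)\leq1}\psi_j(x;\eta)^2\leq2\qquad\text{for all }x\text{ and }\eta,
\end{equation*}
because $F=\sum_{E_j(\eta)\leq1}\psi_j(x;\eta)\psi_j(\cdot\,;\eta)$ satisfies $\sigma^2=F(x)^2\leq2\|F\|_2\|F'\|_2\leq2\|F\|_2^2=2\sigma$. Hence the integrand in \eqref{eq:nu0} is at most $2(\bar x+1)^a$. Since $Q$ shrinks to the point $(\bar x,0)$ and the $\psi_j$ are continuous in $x$, dominated convergence gives $\nu_0([0,1])\to\bar x^ab(\bar x)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first pass to the limit in the averaged density and then remove the averaging.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Give $Z=(0,\infty)\times M$ the measure $dx\,dv_G$. For $F\in L^1(X)$, define a function on $Z$ by
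\begin{equation*}
 R_hF(x,y)=h^{n+1}x^{-a}J(hx,y)F(hx,y)\quad\text{if }hx<x_0,
\end{equation*}
and by zero otherwise. Since $d=n+a$, a change of variables gives
\begin{equation}\label{eq:change}
 \int_Z(R_hF)\,V\dd x\dd v_G=h^d\int_UF(x,y)V(x/h,y)\dd v_g .
\end{equation}
In particular, $\|R_hF\|_{L^1(Z)}\leq h^d\|F\|_{L^1(X)}$.

\medskip

By the first estimate of Lemma~\ref{lem:average},
\begin{equation*}
 0\leq R_he_{\lambda,\eps}\leq C\eps^{-n-1}x^{-a}1_{\{x>\eps\}},\qquad
 h^d\int_{X\setminus U}e_{\lambda,\eps}\dd v_g\leq C\eps^{-n-1}h^{a-1}.
\end{equation*}
This is the only place where we use $a>1$: the first bound is integrable on $Z$, and the second tends to zero. Lemma~\ref{lem:limit} and dominated convergence show that, for fixed $\eps$, we have $b_\eps\in L^1(Z)$ and
\begin{equation}\label{eq:averaged}
 \lim_{\lambda\to\infty}\Big(\|R_he_{\lambda,\eps}-b_\eps\|_{L^1(Z)}+h^d\int_{X\setminus U}e_{\lambda,\eps}\dd v_g\Big)=0 .
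\end{equation}

\medskip

Now let $e_\lambda=N(\lambda)\rho_\lambda$. For $\lambda_k\leq\lambda$, the second estimate of Lemma~\ref{lem:average} gives $\|\phi_k-A_{\eps h}\phi_k\|_{L^2(X)}\leq C\eps$. By Cauchy--Schwarz, $|\phi_k|^2$ and $|A_{\eps h}\phi_k|^2$ then differ by at most $C\eps$ in $L^1(X)$, so that
\begin{equation}\label{eq:error}
 \|e_\lambda-e_{\lambda,\eps}\|_{L^1(X)}\leq C\eps N(\lambda).
\end{equation}
Taking one $\eps$ with $C\eps\leq1/2$, we find $N(\lambda)\leq2\|e_{\lambda,\eps}\|_{L^1(X)}$, which is $O(h^{-d})$ by \eqref{eq:change} and \eqref{eq:averaged}. With this bound, \eqref{eq:averaged} and \eqref{eq:error} give, for every $\eps\in(0,1]$,
\begin{equation}\label{eq:limsup}
 \limsup_{\lambda\to\infty}\Big(\|R_he_\lambda-b_\eps\|_{L^1(Z)}+h^d\int_{X\setminus U}e_\lambda\dd v_g\Big)\leq C\eps .
\end{equation}
By the triangle inequality, $\|b_\eps-b_{\eps'}\|_{L^1(Z)}\leq C(\eps+\eps')$. Letting $\eps'\to0$ and using Lemma~\ref{lem:limit} and Fatou's lemma, we get $\|b_\eps-b\|_{L^1(Z)}\leq C\eps$. Thus $b$ is integrable, and letting $\eps\to0$ in \eqref{eq:limsup} yields
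\begin{equation}\label{eq:final}
 R_he_\lambda\to b\quad\text{in }L^1(Z),\qquad h^d\int_{X\setminus U}e_\lambda\dd v_g\to0 .
\end{equation}

We have $\|b\|_1>0$, because $E_1(\eta)\leq1$ for small $\eta$. By \eqref{eq:final} and \eqref{eq:change} with $V=1$,
\begin{equation*}
 h^dN(\lambda)\to\|b\|_1\,v_G(M).
\end{equation*}
Dividing \eqref{eq:final} by $h^dN(\lambda)$ and using \eqref{eq:change} again gives \eqref{eq:main}, uniformly over $|V|\leq1$.
\end{proof}

\section{Application to gas giants}\label{sec:application}

In the model of a gas planet studied in \cite{HIKM,CDHT}, acoustic modes are eigenfunctions for a metric which on the collar has the form
\begin{equation}\label{eq:gas}
 g=u^{-\alpha}\big(du^2+g_0(u)\big),\qquad0<\alpha<2,
\end{equation}
with metrics $g_0(u)$ on $M$ that are continuous in $u\in[0,1)$. The change of variables used in \cite{DR} carries Theorem~\ref{thm:main} over to this setting. It recovers the application given there, now with convergence in total variation.

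\begin{corollary}
Let $g$ be as in \eqref{eq:gas} with $2/(n+1)<\alpha<2$. Put $\kappa=1-\alpha/2$, let $B$ be the profile for $\beta=\alpha/\kappa$, and let $A(u)=u^{\kappa-1}B(u^\kappa/\kappa)$. Then $\|A\|_1=1$, and
\begin{equation*}
 \lim_{\lambda\to\infty}\int_{[0,1)\times M}\rho_\lambda(u,y)f(\lambda^{1/(2-\alpha)}u,y)\dd v_g
 =\int_{[0,\infty)\times M}A(u)f(u,y)\dd u\,\frac{\dd v_{g_0(0)}(y)}{v_{g_0(0)}(M)}
\end{equation*}
uniformly over Borel functions $f$ with $|f|\leq1$.
\end{corollary}

\begin{proof}
In the variable $x=u^\kappa/\kappa$, the metric takes the form \eqref{eq:metric} with $\beta=\alpha/\kappa>2/n$ and $G=\kappa^{-\beta}g_0(0)$. Apply Theorem~\ref{thm:main} to $V(x,y)=f((\kappa x)^{1/\kappa},y)$, for which $V(\sqrt\lambda x,y)=f(\lambda^{1/(2-\alpha)}u,y)$. The region $x\geq1$ is negligible by \eqref{eq:final}, and $B(x)\dd x=A(u)\dd u$.
\end{proof}

\end{document}
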